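# Exact velocity, phase diagram and dynamic instability in a model of microtubule growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the microtubule model of Antal, Krapivsky, Redner, Mailman and Chakraborty, studied rigorously by Hryniv and Menshikov. We compute the velocity for all rates. There is a unique critical rate of attachment to a hydrolysed tip, and an explicit Bessel function gives it within a factor 2.2 over the whole parameter space. The predicted phase boundary $\mu_*\sim e^{\pi^2\lambda/6}$ is incorrect: the true boundary is $\mu_*\sim\lambda e^{\lambda}$. The phase diagram is re-entrant, so faster depolymerisation can turn a shrinking microtubule into a growing one. Finally, we derive dynamic instability from the microscopic rules. For slow hydrolysis and rare rescue, the rescaled length converges to the two-state Dogterom–Leibler process, and we find the sharp asymptotics of its catastrophe rate.

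## 1. Introduction

### The model

A microtubule is a string of monomers occupying the sites $\le x_t$ of $\mathbb Z$. Each monomer is in state $\oplus$ (GTP) or $\ominus$ (GDP). The monomer at $x_t$ is the *tip*. The transitions are as follows.

- A new $\oplus$ monomer attaches at rate $a$ if the tip is $\oplus$, and at rate $b$ if the tip is $\ominus$.
- The tip detaches at rate $\mu$ if it is $\ominus$, and at rate $\nu$ if it is $\oplus$.
- Every $\oplus$ monomer hydrolyses to $\ominus$ at rate 1.

Here $a,b,\mu>0$ and $\nu\ge0$. Initially $x_0=0$ and all monomers are $\ominus$. The case $\nu=0$ is the model of [1, 2, 3], with $a=\lambda^+$ and $b=\lambda^-$ in the notation of [3]. Allowing $\nu>0$ gives the random hydrolysis model used for actin and microtubules [6, 7].

Write $v=\lim x_t/t$ for the velocity, and $\pi_+$, $\pi_-$ for the long-run fractions of time for which the tip is $\oplus$, $\ominus$.

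### Previous results

Antal et al. [2] solved the case $\mu=0$ and analysed $\mu=\infty$. They wrote that the general case "seems analytically intractable", because its correlation functions form an infinite hierarchy. For large attachment rate $\lambda$, a heuristic argument placed the phase boundary $v=0$ at $\mu_*\sim e^{\pi^2\lambda/6}$ [1].

Hryniv and Menshikov [3] proved that $v$ exists. They characterised its sign through finite approximating chains and through the lifetime of a monomer, and derived a functional equation for the Laplace transform of that lifetime. Hryniv [4] proved that $v$ is analytic in the rates, and strictly monotone in a region of the parameter space. Hryniv and Martínez Esteban [5] obtained further results on analyticity, monotonicity and criteria for growth. In [6, 7] the velocity is computed in a mean-field approximation.

The model was designed to explain *dynamic instability*, the alternation of long periods of growth and shrinkage. The standard macroscopic description of this phenomenon is the two-state model of Dogterom and Leibler [8], in which the switching rates ("catastrophe" and "rescue") are postulated. Catastrophe rates have been computed in reduced models that keep only the length of the GTP cap [9]. To my knowledge, no two-state limit has been proved for the present model.

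### New results

For $s>0$ and $y\le1$, let $R_s(y)$ be the smaller root $z$ of the quadratic

$$Q_s(z,y)=\big((s+1+a+\nu-ay)z-\nu\big)(s+\mu+b-bz)-\mu(1+az-ay).$$

**Theorem 1 (velocity).** *Let $a,b,\mu>0$ and $\nu\ge0$. The nested radical*

$$y_*=\lim_{n\to\infty}R_1\circ R_2\circ\dots\circ R_n(0)$$

*is well defined and converges, with error at most $K^n/n!$ for some $K$ depending on the rates. The number $u=1+\nu-ay_*$ is positive, and*

$$\pi_+=\frac b{b+u},\qquad v=\frac{b(a-\nu)+u(b-\mu)}{b+u}.$$

Theorems 2–4 concern the original model, $\nu=0$. Put

$$\kappa=\frac u{a+u},\qquad\text{so that}\qquad v=\frac{a\,(b-\mu\kappa)}{a\kappa+b(1-\kappa)}.\tag{1}$$

With $m=a+\mu$, $z=2\sqrt{a\mu}$ and $J_m$ the Bessel function, define

$$\kappa_0(a,\mu)=\frac{\Gamma(m+1)}{2\mu\,(a\mu)^{m/2}}\Big[(\mu-a)J_m(z)+zJ_m'(z)\Big].\tag{2}$$

Let $T_+,T_-\in(0,\infty]$ be the times until a tip monomer, currently $\oplus$ or $\ominus$ respectively, detaches. We set $e^{-\infty}=0$.

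**Theorem 2 (product formula).** *Let $\nu=0$.*

*(i) Let $A_k\sim\mathrm{Exp}(a)$ and $D_k\sim T_-$ be independent, and let $\tau_k=\sum_{j\le k}A_j+\sum_{j<k}D_j$. Then*

$$\kappa=\mathbb E\prod_{k\ge1}(1-e^{-\tau_k}).\tag{3}$$

*The same expectation with $D_k\sim\mathrm{Exp}(\mu)$ equals $\kappa_0$.*

*(ii) We have $\kappa_0\le\kappa\le\kappa_0+\varepsilon b/\mu$, where $\varepsilon=\varepsilon(a,\mu)\le4e^{-2}$ is given by (12). As $a\to0$ or $a\to\infty$, $\varepsilon\to0$ uniformly in $\mu$.*

*(iii) Suppose $v<0$, and forbid the monomer at site 0 to detach. Then the stationary length is exactly geometric:*

$$\mathbb P(x=j\mid x\ge1)=(1-\gamma)\gamma^{j-1},\qquad\gamma=1-\kappa+b/\mu.$$

**Theorem 3 (phase diagram).** *Let $\nu=0$.*

*(i) For all $a,\mu>0$ there is a unique $b_c(a,\mu)$ such that $v$ has the sign of $b-b_c$. It satisfies*

$$\mu\kappa_0\le b_c\le\frac{\mu\kappa_0}{1-\varepsilon}<2.2\,\mu\kappa_0 .$$

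*In particular, $b_c\sim\mu\kappa_0$ as $a\to0$ or $a\to\infty$, uniformly in $\mu$.*

*(ii) If $\mu>be^a$, then $v<0$. For every $\delta\in(0,1)$ there is $a_0$ such that $v>0$ whenever $a\ge a_0$, $b\ge\delta$ and $\mu\le(1-\delta)be^a$. Thus for $a=\lambda$ and $b=p\lambda$ with $p$ fixed, the phase boundary satisfies $\mu_*\sim p\lambda e^\lambda$ as $\lambda\to\infty$.*

*(iii) For $a\ge15$, the interval $2.2\,ae^{-a/2}<b<e^{-1}/(1+a)$ is nonempty. For every $b$ in it, $v$ changes sign at least three times as $\mu$ increases.*

For example, if $a=20$ and $b=0.01$, the signs of $v$ at $\mu=0.01,\ 1,\ 20,\ 10^7$ are $+,-,+,-$.

Formula (3) shows where the exponent $\pi^2/6$ goes wrong. The catastrophe estimate of [1, 2] uses the product $\prod_k(1-e^{-k/a})=e^{-\pi^2a/6+o(a)}$, in which each monomer is given its mean age. When the $\tau_k$ are the points of a Poisson process of rate $a$, the expected product is exactly $e^{-a}$.

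For the last theorem, let $X^{\rho,\theta}$ be the Dogterom–Leibler process. It moves with velocity $+1$ or $-\rho$. It switches from $+1$ to $-\rho$ at rate 1, and back at rate $\theta$. It starts at 0 with velocity $-\rho$. After a change of time unit, the limit below is that of slow hydrolysis.

**Theorem 4 (dynamic instability).** *Let $\nu=0$, fix $\rho>0$, and let $a\to\infty$ with $\mu=\rho a$. Put $\omega=a\kappa_0(a,\mu)$, and suppose $b/\omega\to\theta\in[0,\infty]$.*

*(i) We have $\pi_+\to\theta/(1+\theta)$, read as 1 if $\theta=\infty$. So both tip states keep a positive share of the time if and only if $0<\theta<\infty$.*

*(ii) If $0<\theta<\infty$, then $(\kappa_0\,x_{t/\omega})_{t\ge0}$ converges in law to $X^{\rho,\theta}$, in the topology of locally uniform convergence. Thus the catastrophe rate is asymptotically $\omega$, and the rescue rate is asymptotically $b$.*

*(iii) With $I(\rho)=2\min(1,\rho)-(1+\rho)\log\big(1+\min(\rho,1/\rho)\big)$,*

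$$\omega\sim e^{-aI(\rho)}\times\begin{cases}(1+\rho)^{1/2}(1-\rho)^{-5/2},&\rho<1,\\[2pt]\dfrac{2\sqrt\pi}{3^{1/3}\Gamma(1/3)}\,a^{5/6},&\rho=1,\\[6pt](1-\rho^{-2})^{1/2}\,a,&\rho>1.\end{cases}$$

The exponent $I$ increases from 0 to 1. Faster detachment therefore makes catastrophes rarer, which explains the re-entrance. The two analytic branches of $I$ differ by $(1+\rho)\log\rho-2(\rho-1)\sim(\rho-1)^3/6$. So $I$ has a third-order singularity where the speeds of growth and shrinkage are equal.

The regeneration structure and the first-step equations (5) and (6) below are due to [3] for $\nu=0$. The main new step is that a change of unknown makes (6) linear, which leads to (3). The only external results used are textbook facts about Markov chains, martingales and Bessel functions.

## 2. The velocity

The *head* $w_t$ is the word running from the leftmost $\oplus$ monomer to the tip. It is $\varnothing$ if there is no $\oplus$ monomer. The number of $\oplus$ monomers increases at rate at most $\max(a,b)$, and each is lost at rate at least 1. This number is therefore dominated by an $M/M/\infty$ queue. Hence $w_t$ is a positive recurrent Markov chain, with a stationary law $\pi$.

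Time splits into i.i.d. *cycles* of finite mean length. A cycle consists of an $\mathrm{Exp}(b)$ period with empty head, followed by a *cap period* with nonempty head.

Write $1_\oplus,1_\ominus$ for the indicators of the tip state. Then

$$M_t=x_t-\int_0^t\big((a-\nu)1_\oplus+(b-\mu)1_\ominus\big)\,dt'\tag{4}$$

is a martingale with $\langle M\rangle_t\le(a+b+\mu+\nu)t$. So $M_t/t\to0$ almost surely, and $v=(a-\nu)\pi_++(b-\mu)\pi_-$.

**Lemma 5.** *Suppose each monomer earns a nonnegative reward while it is attached and $\oplus$. Suppose that, given the past at its attachment, its mean reward is $g_+$ if it attaches to a $\oplus$ tip and $g_-$ otherwise. Then the long-run reward per unit time is $a\pi_+g_++b\pi_-g_-$.*

*Proof.* A monomer earns all its reward in the cycle in which it attaches. If the mean cycle length is $c$, the mean numbers of attachments of the two kinds in a cycle are $a\pi_+c$ and $b\pi_-c$. Condition on the past at each attachment, sum, and apply the renewal–reward theorem. ∎

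Call a monomer that attaches directly onto another a *child* of it. Until a given monomer detaches, it and the monomers above it evolve independently of everything below. In particular, the lifetime of every child has the law of $T_+$.

For $s>0$ put $\varphi(s)=\mathbb Ee^{-sT_+}$ and $\psi(s)=\mathbb Ee^{-sT_-}$. Both lie in $(0,1)$. Conditioning on the first event gives

$$\psi(s)=\frac\mu{s+\mu+b-b\varphi(s)},\tag{5}$$

$$(s+1+a+\nu)\varphi(s)=\nu+\psi(s)+a\Big[\varphi(s+1)\varphi(s)+\big(\varphi(s)-\varphi(s+1)\big)\psi(s)\Big].\tag{6}$$

In (6) we used that a $\oplus$ monomer is still $\oplus$ with probability $e^{-T}$ when a child of lifetime $T$ leaves.

Consider a new monomer whose own hydrolysis is switched off, all others behaving as usual. Let $P(t)$ be the probability that it is the tip at age $t$, and let $G(s)=\int_0^\infty e^{-st}P(t)\,dt$. Conditioning on the first event gives

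$$G(s)=\frac1{s+a+\nu-a\varphi(s)}.\tag{7}$$

An ordinary monomer is a $\oplus$ tip at age $t$ with probability $e^{-t}P(t)$. So it spends mean time $G(1)$ as a $\oplus$ tip.

**Proof of Theorem 1.** Lemma 5 gives $\pi_+=(a\pi_++b\pi_-)G(1)$. By (7), this says

$$\big(1+\nu-a\varphi(1)\big)\pi_+=b\pi_-.\tag{8}$$

Since $\pi_\pm>0$, the bracket is positive. The formulas for $\pi_+$ and $v$ follow once we show $y_*=\varphi(1)$.

For $y\le1$, the quadratic $z\mapsto Q_s(z,y)$ is strictly concave, and

$$Q_s(1,y)=s(s+\mu+1+a-ay)>0.$$

It therefore has exactly one root below 1, and this root is simple. Thus $R_s$ is a smooth map from $(-\infty,1]$ to $(-\infty,1)$. Eliminating $\psi$ from (5) and (6) gives $Q_s(\varphi(s),\varphi(s+1))=0$. Hence

$$\varphi(1)=R_1\circ\dots\circ R_n(\varphi(n+1)).$$

For large $s$, uniformly in $y,z\in[-1,1]$, we have $Q_s(-1,y)<0$, $\partial_zQ_s=s^2+O(s)$ and $\partial_yQ_s=O(s)$. So there are constants $s_0,K_0$ such that, for $s\ge s_0$, the map $R_s$ sends $[-1,1]$ into itself with Lipschitz constant at most $K_0/s$. The composition of the finitely many earlier maps is smooth, hence Lipschitz on $[-1,1]$. Replacing $\varphi(n+1)$ by 0 therefore costs at most $K^n/n!$. ∎

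**From now on $\nu=0$.** By (7) and (8),

$$u=1-a\varphi(1)>0,\qquad\kappa=1-aG(1)\in(0,1).\tag{9}$$

## 3. The product formula

### Proof of Theorem 2(i)

By (7), equation (6) can be written as

$$\frac{\varphi(s)}{G(s+1)}=\psi(s)\Big(\frac1{G(s+1)}-\frac1{G(s)}\Big).$$

Multiply by $aG(s)G(s+1)$ and use $a\varphi(s)G(s)=(s+a)G(s)-1$. The result is linear in $G$:

$$(s+a)G(s)-1=a\psi(s)\big(G(s)-G(s+1)\big).\tag{10}$$

Let $\Pi_k=\prod_{j\le k}(1-e^{-\tau_j})$, with $\Pi_0=1$, and set

$$F(s)=\sum_{k\ge1}\mathbb E\big[e^{-s\tau_k}\Pi_{k-1}\big].$$

Then $0\le F(s)\le\sum_{k\ge1}(a/(a+s))^k=a/s$. Since $\tau_{k+1}=\tau_k+D_k+A_{k+1}$,

$$F(s)=\frac a{a+s}\Big[1+\psi(s)\big(F(s)-F(s+1)\big)\Big].$$

So $F/a$ also solves (10), with the same $\psi$. The difference $d=G-F/a$ satisfies

$$(s+a-a\psi(s))\,d(s)=-a\psi(s)\,d(s+1),\qquad|d(s)|\le1/s.$$

Hence $|d(1)|\le a^n|d(n+1)|/n!\to0$. Therefore

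$$aG(1)=F(1)=\sum_{k\ge1}\mathbb E[\Pi_{k-1}-\Pi_k]=1-\mathbb E\,\Pi_\infty .$$

By (9), this is (3).

Now replace $D_k$ by $D_k^0\sim\mathrm{Exp}(\mu)$, and write $\tau_k^0$ and $F_0$ for the resulting objects. With $\mu/(\mu+s)$ in place of $\psi(s)$, the recursion becomes

$$F_0(s)=\frac{a(s+\mu)-a\mu F_0(s+1)}{s(s+m)}.$$

Iterating it gives

$$\mathbb E\prod_{k\ge1}(1-e^{-\tau^0_k})=1-F_0(1)=\sum_{k\ge0}\Big(1+\frac k\mu\Big)\frac{(-a\mu)^k}{k!\,(m+1)\cdots(m+k)}.$$

This equals (2), by the power series

$$J_m(z)=\frac{(z/2)^m}{\Gamma(m+1)}\sum_{k\ge0}\frac{(-z^2/4)^k}{k!\,(m+1)\cdots(m+k)}.\qquad∎$$

### A killed two-state chain

Consider a chain that alternates between states $\mathsf A$ and $\mathsf D$, with holding times $A_1,D_1^0,A_2,D_2^0,\dots$. Let $H_k\sim\mathrm{Exp}(1)$ be independent of each other and of the chain. Kill the chain at the first time $\tau_k^0$ for which $H_k>\tau_k^0$. It survives forever with probability $\kappa_0$.

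Let $S(t)$ be the probability that it is alive at time $t$, and let $P_0(t)$ be the probability that it is alive and in state $\mathsf A$. Then

$$S'=-ae^{-t}P_0,\qquad P_0'=-aP_0+\mu(S-P_0).$$

The ratio $r=P_0/S$ satisfies

$$r'=\mu-(a+\mu)r+ae^{-t}r^2,\qquad r(0)=1,\quad r'(0)=0.$$

Differentiating gives $r''=(2ae^{-t}r-a-\mu)r'-ae^{-t}r^2$. This is a linear equation for $r'$ with nonpositive forcing, so $r'\le0$. The equation for $r$ then gives $\mu/(a+\mu)\le r\le1$.

Put $L=-\log\kappa_0=\int_0^\infty ae^{-t}r(t)\,dt$. We have

$$\frac{a\mu}{a+\mu}\le L\le a,\qquad\frac{e^{-\mu}}{1+a}\le\kappa_0\le\frac1{1+a}.\tag{11}$$

The first pair of bounds follows from the bounds on $r$. For the upper bound on $\kappa_0$, keep only the first factor of the product. The same argument gives $\kappa\le1/(1+a)$. For the lower bound, use $\tau^0_{k+1}\ge D_1^0+\dots+D_k^0$. These sums form a Poisson process of rate $\mu$, independent of $A_1$, and the product of $1-e^{-t}$ over its points has mean $e^{-\mu}$.

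### Proof of Theorem 2(ii)

By (5), $T_-$ has the law of $D_1^0$ plus a Poisson$(bD_1^0)$ number of independent copies of $T_+$. We may therefore construct $D_k$ by placing marks at rate $b$ in the $k$-th $\mathsf D$-period and adding a copy of $T_+$ for each mark. Then $\tau_k\ge\tau_k^0$, so $\kappa\ge\kappa_0$.

By (3), $\kappa=\mathbb P(H_k\le\tau_k\text{ for all }k)$. This event fails if the two-state chain is killed before its first mark. So $\kappa-\kappa_0$ is at most the expected number of marks that occur while the chain is alive and are followed by its killing. That is,

$$\kappa-\kappa_0\le b\int_0^\infty\big(S(t)-P_0(t)\big)h(t)\,dt,$$

where $h(t)$ is the probability of eventual killing from state $\mathsf D$ at time $t$.

The corresponding probability from state $\mathsf A$ is $h_{\mathsf A}(t)=1-\mathbb E\prod_k(1-e^{-t-\tau_k^0})$, which decreases in $t$. Thus $h(t)=\mathbb Eh_{\mathsf A}(t+D_1^0)$ also decreases, and $h\le h_{\mathsf A}$. It follows that $S(t)-\kappa_0\ge S(t)h(t)$.

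The living chain starts $\mathsf D$-periods at rate $a(1-e^{-t})P_0(t)=-(e^t-1)S'(t)$. Each has mean length $1/\mu$. Since $h$ decreases,

$$\kappa-\kappa_0\le\frac b\mu\int_0^\infty(e^t-1)\Big(1-\frac{\kappa_0}{S(t)}\Big)\big(-S'(t)\big)\,dt .$$

Let $\ell=-\log S(t)=\int_0^tae^{-t'}r(t')\,dt'$. Because $r$ is nonincreasing,

$$\ell\ge ar(t)(1-e^{-t}),\qquad L-\ell\le ar(t)e^{-t}.$$

Hence $e^t-1\le\ell/(L-\ell)$. Changing variables from $t$ to $\ell$ gives $\kappa-\kappa_0\le\varepsilon b/\mu$, where

$$\varepsilon=\int_0^L\ell\,\frac{e^{-\ell}-e^{-L}}{L-\ell}\,d\ell=\int_0^1(Ly)^2e^{-Ly}\,\frac{-\log(1-y)-y}{y^2}\,dy.\tag{12}$$

For the second equality, write $e^{-\ell}-e^{-L}=\int_\ell^Le^{-w}dw$, exchange the integrals, and put $w=Ly$.

The last fraction in (12) is a probability density on $(0,1)$, since its integral is $\sum_{k\ge2}\frac1{k(k-1)}=1$. Also $t^2e^{-t}\le4e^{-2}$ for $t\ge0$. So $\varepsilon\le4e^{-2}$, and by bounded convergence $\varepsilon\to0$ as $L\to0$ or $L\to\infty$. By (11), $\log(1+a)\le L\le a$, which gives the uniformity in $\mu$. ∎

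### Proof of Theorem 2(iii)

We count monomers level by level, as in Harris's branching decomposition of a random walk [10].

If $v<0$, then $x_t\to-\infty$ in the unrestricted model, so $T_+<\infty$ almost surely. Each monomer then spends mean time $G(1)$ as a $\oplus$ tip and mean time $1/\mu$ as a $\ominus$ tip. Its mean number of children is $aG(1)+b/\mu=\gamma$, and $\gamma<1$ by (1).

During an excursion of $x_t$ from 0, the mean number of monomers attached at site $j$ is therefore $\gamma^{j-1}$. The mean time spent at $j$ is $\gamma^{j-1}(G(1)+1/\mu)$. These times are summable, and the stationary probabilities of the lengths $j\ge1$ are proportional to them. ∎

## 4. The phase diagram

Raising $b$ has two opposite effects. It covers more $\ominus$ tips, but it also keeps the $\oplus$ monomers below them buried for longer. The next lemma bounds the second effect.

**Lemma 6.** *Start from a $\oplus$ tip with lifetime $T=T_+$, and let $\Theta=\int_0^T1_\ominus\,dt$. Then $\mu\,\mathbb E[\Theta e^{-T};T<\infty]<1$.*

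*Proof.* For $t<T$, let $n_t$ and $k_t$ be the numbers of $\oplus$ and $\ominus$ monomers at or above the initial one. All $n_t$ of the $\oplus$ monomers must hydrolyse before $T$. If $Z$ is the maximum of $n$ independent $\mathrm{Exp}(1)$ variables, then $\mathbb Ee^{-Z}=1/(n+1)$. The Markov property therefore gives

$$\mathbb E[\Theta e^{-T};T<\infty]\le\mathbb E\int_0^Te^{-t}\frac{1_\ominus}{n_t+1}\,dt.\tag{13}$$

Apply the generator $\mathcal L$ to $V=k/(n+1)$. Attachments do not increase $V$. Detachment contributes $-\mu1_\ominus/(n+1)$. Hydrolysis contributes nothing if $n=0$, and otherwise contributes

$$n\Big(\frac{k+1}n-\frac k{n+1}\Big)=1+V.$$

Thus $\mathcal LV-V\le1-\mu1_\ominus/(n+1)$. Initially $V=0$, and always $V\ge0$. Dynkin's formula for $e^{-t}V$, with localisation and monotone convergence, gives

$$\mu\,\mathbb E\int_0^Te^{-t}\frac{1_\ominus}{n_t+1}\,dt\le\mathbb E\int_0^Te^{-t}dt=1-\varphi(1)<1.$$

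Combine this with (13). ∎

**Proof of Theorem 3(i).** Fix $a$ and $\mu$, and let $b'>b$. Construct the process with rate $b'$ by adding an independent Poisson clock of rate $b'-b$, which attaches a monomer when it rings and the tip is $\ominus$. The two processes agree until the first extra attachment. By Lemma 6,

$$\varphi_{b'}(1)\ge\mathbb E_b\big[e^{-T}e^{-(b'-b)\Theta};T<\infty\big]>\varphi_b(1)-\frac{b'-b}\mu .$$

If $\zeta$ is the first ring of the extra clock, the same coupling gives $|\varphi_{b'}(1)-\varphi_b(1)|\le\mathbb Ee^{-\zeta}\le b'-b$.

Write $u,u'>0$ for the two values of $u$. By (1) and (9),

$$\kappa(b')-\kappa(b)=\frac{a^2}{(a+u)(a+u')}\big(\varphi_b(1)-\varphi_{b'}(1)\big)<\frac{b'-b}\mu .$$

So $b\mapsto b-\mu\kappa(b)$ is continuous and strictly increasing. By Theorem 2(ii), it is negative for $b<\mu\kappa_0$ and positive for $b>\mu\kappa_0/(1-\varepsilon)$. By (1), it has the sign of $v$. Finally, $1/(1-4e^{-2})<2.2$. ∎

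**Proof of Theorem 3(ii).** By (11), $b_c\ge\mu e^{-a}$, which gives the first claim.

For the second, it suffices to show $\mu\kappa_0<(1-\varepsilon)b$ for large $a$. By (11), for $a\ge1$,

$$\mu\kappa_0\le\begin{cases}\sqrt a/(1+a),&\mu\le\sqrt a,\\ a^3e^{-\sqrt a/2},&\sqrt a\le\mu\le a^3,\\ \mu e^{-a+1/a}\le(1-\delta)e^{1/a}\,b,&a^3\le\mu\le(1-\delta)be^a.\end{cases}$$

Since $b\ge\delta$ and $\varepsilon\to0$ uniformly in $\mu$, each bound is eventually less than $(1-\varepsilon)b$. ∎

**Proof of Theorem 3(iii).** The interval is nonempty when $e^{a/2}/(a(1+a))>2.2e$. This holds at $a=15$, and the left side increases for $a\ge4$. For $b$ in the interval we have $b<1<a<2be^a$, and:

- at $\mu=b$, we have $v>0$ because $\kappa<1$;
- at $\mu=1$, we have $v<0$ because $b_c\ge e^{-1}/(1+a)>b$, by (11);
- at $\mu=a$, we have $v>0$ because $b_c<2.2\,ae^{-a/2}<b$, by (11);
- at $\mu=2be^a$, we have $v<0$ by part (ii). ∎

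## 5. Dynamic instability

Throughout this section $\mu=\rho a$ and $a\to\infty$. By (11), both $\kappa_0$ and $\omega=a\kappa_0$ tend to 0.

### Proof of Theorem 4(i)

By Theorem 1 and (1),

$$\frac{\pi_-}{\pi_+}=\frac ub=\frac{a\kappa}{b(1-\kappa)}.$$

Here $\kappa\le1/(1+a)\to0$. Theorem 2(ii) gives $\omega/b\le a\kappa/b\le\omega/b+\varepsilon/\rho$, and $\varepsilon\to0$. So $u/b\to1/\theta$, which proves (i). ∎

### Proof of Theorem 4(ii)

Now $0<\theta<\infty$, so $b\sim\theta\omega$ and $u\sim\omega$. Let $C$ be the length of a cap period.

**Step 1: the tip is almost always $\oplus$ during a cap period.** We show that

$$q:=\pi(w\ne\varnothing,\ \text{the tip is }\ominus)\to0.$$

Classify nonempty heads by the top two monomers of the string, writing the tip on the right. Let $W_1$, $W_2$, $W_3$ be the sets of nonempty heads for which these are $\ominus\oplus$, $\oplus\ominus$, $\ominus\ominus$ respectively. Then $q=\pi(W_2)+\pi(W_3)$.

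Balancing the flux into and out of the set of states with a $\oplus$ tip gives $\pi_+=b\pi_-+\mu\pi(W_2)$. So $\pi(W_2)\le1/\mu$ and $b\pi_-\le1$.

Consider a monomer that attaches to a $\oplus$ tip. At age $t$, it is a $\oplus$ tip with a hydrolysed parent with probability $(1-e^{-t})e^{-t}P(t)$. By (9) and (7), $G(1)<1/a$ and $G(2)\ge1/(a+2)$. Lemma 5 gives

$$\pi(W_1)=b\pi_-G(1)+a\pi_+\big(G(1)-G(2)\big)\le3/a.$$

Let $n(w)$ be the number of $\oplus$ monomers in $w$. Each monomer stays $\oplus$ for mean time 1, so Lemma 5 also gives $\sum_w\pi(w)n(w)=a\pi_++b\pi_-\le a+1$.

The chain enters $W_3$ only from $W_1\cup W_2$, and at rate at most 1. Any attachment ends a visit to $W_3$. Hence a visit entered from $w$ is over by the time all $\oplus$ monomers present at its start have hydrolysed, and its mean length is at most $1+\log n(w)$. Repeat the proof of Lemma 5 with entrances to $W_3$ in place of attachments, and use $1+\log n\le2\log a+n/a^2$. This gives

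$$\pi(W_3)\le\sum_{w\in W_1\cup W_2}\pi(w)\big(1+\log n(w)\big)\le2\Big(\frac3a+\frac1\mu\Big)\log a+\frac{a+1}{a^2}\to0.$$

So $q\to0$, and $\pi(\varnothing)=\pi_--q\to1/(1+\theta)$. Since $\pi(\varnothing)=1/(1+b\,\mathbb EC)$, we obtain

$$\omega\,\mathbb EC\to1.\tag{14}$$

**Step 2: growth during a cap period.** Let $Y$ be the net gain in length during a cap period, counting the monomer that starts it. Let $\Theta_C$ be the time in that period for which the tip is $\ominus$. Then $\mathbb E\Theta_C=q\,(1/b+\mathbb EC)=o(1/\omega)$. Measuring time from the start of the period, (4) gives

$$Y=1+aC+(b-\mu-a)\Theta_C+M_C,\qquad\mathbb EM_C^2\le(a+b+\mu)\,\mathbb EC.$$

Since $\kappa_0(a+b+\mu)=O(\omega)$ and $\kappa_0^2\,\mathbb EM_C^2=O(\kappa_0)$,

$$\kappa_0Y-\omega C\to0\quad\text{in probability.}\tag{15}$$

The monomer that starts the cap period cannot detach before the period ends. At that moment it is the lowest of the top $Y$ monomers, all of which are $\ominus$. Its remaining lifetime is thus a sum of $Y$ independent copies of $T_-$. Therefore

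$$\varphi(\sigma)=\mathbb E\big[e^{-\sigma C}\psi(\sigma)^Y\big],\qquad\sigma>0.\tag{16}$$

**Step 3: an estimate for $\varphi$ near 1.** Fix $s>0$, and put $\sigma=\omega s$ and $u_\sigma=1-a\varphi(1+\sigma)$. We claim that $u_\sigma\sim\omega$. We have $u\sim\omega$ and

$$0\le u_\sigma-u\le a\sigma\,\mathbb E[T_+e^{-T_+}],$$

where $T_+e^{-T_+}=0$ if $T_+=\infty$. So it suffices to show $\mathbb E[T_+e^{-T_+}]=o(1/a)$.

By (9), $\varphi(1)<1/a$. Restricting to the event that the monomer has no children gives

$$\varphi(2)\ge\frac1{a+3}\cdot\frac\mu{\mu+b+2}.$$

Hence $\mathbb E[e^{-T_+}(1-e^{-T_+})]=\varphi(1)-\varphi(2)=O(a^{-2})$. For $t\ge0$ and $B\ge1$,

$$te^{-t}\le(1+B)e^{-t}(1-e^{-t})+Be^{-B}.$$

Indeed, for $t\le B$ use $t\le(1+t)(1-e^{-t})$, and for $t>B$ use $te^{-t}\le Be^{-B}$. Taking $B=2\log a$ gives $\mathbb E[T_+e^{-T_+}]=O(a^{-2}\log a)$, which proves the claim.

**Step 4: the cap period is asymptotically exponential.** By (14), $\omega C$ is tight. Pass to a subsequence along which it converges in law to some $C_\infty$. Fix $s>0$, and pass to a further subsequence along which $\varphi(\omega s)$ converges to some $\phi$. With $\sigma=\omega s$, equations (5) and (6) give

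$$\varphi(\sigma)\Big[u_\sigma+\sigma+\frac{a+\sigma+u_\sigma}\mu\big(\sigma+b-b\varphi(\sigma)\big)\Big]=u_\sigma .$$

Divide by $\omega$ and use Step 3. In the limit,

$$\phi=\frac1{1+\xi},\qquad\text{where}\quad\xi=s+\frac{s+\theta(1-\phi)}\rho .$$

By (5), $-\kappa_0^{-1}\log\psi(\sigma)\to\xi-s$. Now (15) and (16) give

$$\mathbb Ee^{-\xi C_\infty}=\phi=\frac1{1+\xi}.$$

Different values of $s$ give different values of $\xi$, because $(1+\rho)s=\rho\xi-\theta\xi/(1+\xi)$. The identity $\mathbb Ee^{-\xi C_\infty}=1/(1+\xi)$ therefore holds for uncountably many $\xi>0$, and by analyticity for all $\xi>0$. So $\omega C$ converges in law to $\mathrm{Exp}(1)$.

**Step 5: convergence of paths.** Let $\eta_t$ be the indicator of $w_{t/\omega}\ne\varnothing$. This is an alternating renewal process starting from 0. Its holding times converge in law to $\mathrm{Exp}(\theta)$ in state 0 and to $\mathrm{Exp}(1)$ in state 1. Hence the process

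$$\int_0^t\big(\eta_{t'}-\rho(1-\eta_{t'})\big)\,dt'$$

converges in law to $X^{\rho,\theta}$, locally uniformly. By (4),

$$\kappa_0x_{t/\omega}=\int_0^t\big(1_\oplus+(b/a-\rho)1_\ominus\big)(t'/\omega)\,dt'+\kappa_0M_{t/\omega}.$$

The last term has variance $O(\kappa_0t)$, so it vanishes locally uniformly in probability by Doob's inequality. Also $b/a\to0$.

Finally, by stationarity, the law of the head started from $\varnothing$ is at every time at most $\pi/\pi(\varnothing)$. So for each $t'$, the probability that $\eta_{t'}\ne1_\oplus(t'/\omega)$ is at most $q/\pi(\varnothing)$, which tends to 0. The difference between the two integrals therefore vanishes locally uniformly in probability. ∎

### Proof of Theorem 4(iii)

We use Debye's expansions [11, §9.3]. For fixed $\alpha>0$, $z=m\operatorname{sech}\alpha$ and $m\to\infty$, they give

$$J_m(z)\sim\frac{e^{m(\tanh\alpha-\alpha)}}{\sqrt{2\pi m\tanh\alpha}},\qquad\frac{J_m'(z)}{J_m(z)}=\sinh\alpha\,\Big(1+\frac{\coth^3\alpha-\coth\alpha}{2m}+O(m^{-2})\Big).$$

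Let $\rho\ne1$ and $\Delta=|a-\mu|$. In (2) we have $m\tanh\alpha=z\sinh\alpha=\Delta$ and $e^\alpha=\max(a,\mu)/\sqrt{a\mu}$. With Stirling's formula,

$$\frac{\Gamma(m+1)}{(a\mu)^{m/2}}J_m(z)\sim\sqrt{\frac m\Delta}\Big(\frac m{\max(a,\mu)}\Big)^me^{\Delta-m}=\sqrt{\frac m\Delta}\;e^{-aI(\rho)}.$$

The remaining factor in (2) is

$$\frac1{2\mu}\Big(\mu-a+\frac{zJ_m'(z)}{J_m(z)}\Big)=\frac1{2\mu}\Big(\mu-a+\Delta+\frac{2a\mu}{\Delta^2}+O(1/a)\Big).$$

This is asymptotic to $\Delta/\mu$ if $\rho>1$, and to $a/\Delta^2$ if $\rho<1$. Multiplying the two factors, and then by $a$, gives the stated formulas.

If $\rho=1$, then $z=m=2a$ and $\kappa_0=\Gamma(2a+1)\,a^{-2a}J_{2a}'(2a)$. By [11, §9.3],

$$J_m'(m)\sim\frac{2^{2/3}}{3^{1/3}\Gamma(1/3)}\,m^{-2/3}.$$

Stirling's formula gives $\Gamma(2a+1)a^{-2a}\sim2\sqrt{\pi a}\,e^{-aI(1)}$, and the remaining case follows. ∎

## 6. Open questions

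Theorems 2–4 are proved only for $\nu=0$. For $\nu>0$, equation (10) acquires the nonlinear term $a\nu G(s)G(s+1)$, and the sharp catastrophe rate remains to be found. We also have not determined whether three is the largest possible number of transitions in $\mu$.
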